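\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\ud}{\underline{d}}

\begin{document}

\title{Partial fractions and the mean dimension of Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Tsukamoto's two-sided estimate for the mean
dimension of the space of Brody curves. The lower bound was originally obtained
from an infinite dimensional deformation theory. We replace that theory by one
explicit series of rational functions and Liouville's theorem. In an additional
section we give a short proof of the exact mean dimension formula of
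Matsuo--Tsukamoto and Tsukamoto.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix $N\geq 1$. Every holomorphic curve $f:\C\to\C P^N$ has a \emph{lift}, that
is, a holomorphic map $F=(F_0,\dots,F_N):\C\to\C^{N+1}\setminus\{0\}$ with
$f=[F]$. The Fubini--Study norm of the differential is given by
\begin{equation}\label{eq: norm}
 |df|^2=\frac{1}{2\pi}\Delta\log|F|=\frac{|F\wedge F'|^2}{\pi|F|^4}.
\end{equation}
The curves with $|df|\leq 1$ are called \emph{Brody curves}, after \cite{Brody}.
With the topology of locally uniform convergence they form a compact metrizable
space $\M=\M(\C P^N)$, on which $\C$ acts by translation. Gromov's mean dimension
$\dim(\M:\C)$ counts the real parameters of this space per unit area of the plane.

We write $D_r=\{|z|\leq r\}$, and $dA$ for the area element. The characteristic
function and the \emph{mean energy} of $f$ are
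\[ T(r,f):=\int_1^r\frac{dt}{t}\int_{D_t}|df|^2\,dA,\qquad
   e(f):=\limsup_{r\to\infty}\frac{2}{\pi r^2}\,T(r,f). \]
A curve is \emph{elliptic} if it is periodic under some lattice. Put
\[ e(\C P^N):=\sup_{f\in\M}e(f),\qquad
   e(\C P^N)_{ell}:=\sup_{f\in\M,\ f\text{ elliptic}}e(f). \]
Our aim is a simple and complete proof of the main theorem of Tsukamoto
\cite{T-deformation}:

\begin{theorem}\label{main theorem}
\[ 2(N+1)\,e(\C P^N)_{ell}\leq\dim(\M(\C P^N):\C)\leq 4N\,e(\C P^N). \]
\end{theorem}

The proof uses only basic complex analysis and Lebesgue's covering theorem. The
idea for the lower bound is as follows. Write an elliptic curve of degree $m$ as
$[h]$, where $h=(1,h_1,\dots,h_N)$ is a vector of elliptic functions. For each
period parallelogram, add to \emph{all} $N+1$ entries of $h$ small rational
functions whose poles are among the $m$ poles of $h$ in that parallelogram. We ask
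them to be $O(|z|^{-3})$ at infinity, so that the sum over the parallelograms
converges. This leaves $(N+1)(m-2)$ free complex parameters in each parallelogram.
The loss from $m$ to $m-2$ disappears when we pass to sparse sublattices.

With some more work the construction applies to non-periodic curves. Together with
a new way of sampling a curve, it gives a short proof of the exact formula due to
Matsuo--Tsukamoto \cite{MT} (lower bound) and Tsukamoto \cite{T-formula} (upper
bound):

\begin{theorem}\label{formula}
\[ \dim(\M(\C P^N):\C)=2(N+1)\,e(\C P^N). \]
\end{theorem}

Those papers state the formula with an energy density $\rho(\C P^N)$, which equals
$e(\C P^N)$ by \cite{T-density}. Theorem \ref{formula} is a supplement. It plays no
part in our proof of Theorem \ref{main theorem}.

\subsection{Remark on earlier proofs}
In \cite{T-deformation} the lower bound comes from solving a nonlinear
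Cauchy--Riemann equation on the plane by the implicit function theorem. This needs
a bounded right inverse of $\bar\partial$ between H\"older spaces. The inverse is
built from a perturbed Hermitian metric, a Weitzenb\"ock formula, and $L^2$,
$L^\infty$ and Schauder estimates. The parameters are then counted by the
Riemann--Roch theorem. None of these steps occurs below.

The paper \cite{MT} extends the deformation theory to non-degenerate curves, and
treats the remaining ones by gluing infinitely many rational curves. The paper
\cite{T-formula} combines these tools with metric mean dimension. Ergodic theoretic
versions and extensions are developed by Tsukamoto \cite{T-random} and
Liu--Wang--Wu \cite{LWW}.

\subsection{Remark on the sources of the method}
Embedding a shift into $\M$ by an explicit series is an old idea. See Gromov
\cite[3.5.1]{Gromov} and Tsukamoto \cite[Section 3]{T-moduli}; the latter uses
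$\sum a_\lambda(z-\lambda)^{-3}$, and related estimates appear in Eremenko
\cite{Eremenko}. The closest work is that of da Costa \cite[Section 3]{Costa}. He
perturbs one homogeneous coordinate of an elliptic curve by translates of a Gaussian
section, placed along a sufficiently sparse sublattice. These constructions give
positive lower bounds, but not the constant in Theorem \ref{main theorem}. We reach
that constant by using the poles of the given curve and by moving every homogeneous
coordinate.

The upper bound in Theorem \ref{main theorem} is quoted in \cite{T-deformation} from
\cite{T-moduli}. We include a proof, but we claim no new idea for it. It is the
sampling argument of \cite[Theorem 2.5]{Eremenko} and \cite[Lemma 2.1]{T-moduli},
reduced to one application of Jensen's formula.

\subsection{Organization of the paper}
Section 2 contains what we need about mean dimension. Section 3 derives Theorem
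\ref{main theorem} from a proposition on elliptic curves. Section 4 proves that
proposition, and this finishes the proof. Section 5 treats Theorem \ref{formula}.

\section{Review of mean dimension}

Our references are \cite{Gromov} and Lindenstrauss--Weiss \cite{LW}. A continuous
map on a compact metric space $(X,d)$ is an \emph{$\varepsilon$-embedding} if its
fibers have diameter at most $\varepsilon$. The least dimension of a polyhedron
receiving such a map is denoted by $\Widim_\varepsilon(X,d)$. Lebesgue's covering
theorem (see \cite[Lemma 3.2]{LW}) says that, for the sup-norm distance,
\begin{equation}\label{eq: Lebesgue}
 \Widim_\varepsilon([0,1]^n,\|\cdot\|_\infty)=n\qquad(0<\varepsilon<1).
\end{equation}
Given a continuous action of $\C$ on $X$, put
$d_R(x,y):=\max_{a\in D_R}d(a.x,a.y)$ and
\[ \dim(X:\C):=\lim_{\varepsilon\to0}\,\lim_{R\to\infty}
   \frac{\Widim_\varepsilon(X,d_R)}{\pi R^2}. \]
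The limits exist, and the result depends on $d$ only through the topology.

Let $\Lambda\subset\C$ be a lattice of covolume $|\C/\Lambda|$, so that
$\#(\Lambda\cap D_R)\sim\pi R^2/|\C/\Lambda|$. It acts on a product space
$Y^\Lambda$ by the shift $(\mu.w)_\lambda=w_{\lambda+\mu}$. By a
\emph{$\Lambda$-embedding} we mean a continuous $\Lambda$-equivariant injection.
The next lemma is standard.

\begin{lemma}\label{lemma: shift}
{\rm (i)} If there is a $\Lambda$-embedding $\iota:([0,1]^k)^\Lambda\to X$, then
$\dim(X:\C)\geq k/|\C/\Lambda|$.

{\rm (ii)} If there is a $\Lambda$-embedding $\iota:X\to Y^\Lambda$, where $Y$ is a
compact polyhedron of dimension $k$, then $\dim(X:\C)\leq k/|\C/\Lambda|$.
\end{lemma}

\begin{proof}
(i) By compactness there is $\varepsilon>0$ such that
$d(\iota v,\iota w)\leq\varepsilon$ implies $\|v_0-w_0\|_\infty\leq1/2$. Restrict
$\iota$ to the cube of sequences which vanish outside $D_R$. By equivariance, its
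composition with any $\varepsilon$-embedding of $(X,d_R)$ is a $1/2$-embedding of
this cube. So $\Widim_\varepsilon(X,d_R)\geq k\,\#(\Lambda\cap D_R)$ by
(\ref{eq: Lebesgue}).

(ii) Take $b$ with $\Lambda+D_b=\C$. Given $\varepsilon>0$, compactness provides $s$
such that $d_b(x,y)\leq\varepsilon$ whenever $\iota x$ and $\iota y$ agree on
$\Lambda\cap D_s$. By equivariance, $x\mapsto\iota x|_{\Lambda\cap D_{R+b+s}}$ is an
$\varepsilon$-embedding of $(X,d_R)$. So
$\Widim_\varepsilon(X,d_R)\leq k\,\#(\Lambda\cap D_{R+b+s})$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}

The lower bound rests on the following statement, which is proved in Section 4.

\begin{proposition}\label{main proposition}
Let $f\in\M$ be $\Lambda$-periodic with $\sup|df|<1$. Then
$m:=e(f)\,|\C/\Lambda|$ is an integer, and if $m\geq3$ there is a
$\Lambda$-embedding
\[ \bigl([0,1]^{2(N+1)(m-2)}\bigr)^\Lambda\to\M. \]
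\end{proposition}

\begin{proof}[Proof of Theorem \ref{main theorem}]
\emph{Lower bound.} Let $f\in\M$ be non-constant and $\Lambda$-periodic, and let
$0<c<1$. The curve $f(cz)$ has mean energy $c^2e(f)>0$, and its differential has norm
at most $c$. It is periodic under $\Lambda_n:=nc^{-1}\Lambda$ for every $n\geq1$. For
large $n$, Proposition \ref{main proposition} and Lemma \ref{lemma: shift} (i) give
\[ \dim(\M:\C)\geq2(N+1)\left(c^2e(f)-\frac{2}{|\C/\Lambda_n|}\right). \]
Let $n\to\infty$ and $c\to1$, and take the supremum over $f$.

\emph{Upper bound.} Let $\Lambda$ be any lattice with $1/|\C/\Lambda|>2e(\C P^N)$.
Suppose that two distinct curves $f,g\in\M$, with lifts $F,G$, agree on $\Lambda$.
Then some minor $\phi=F_iG_j-F_jG_i$ is not identically zero. It vanishes on
$\Lambda$, and $|\phi|\leq|F||G|$. By (\ref{eq: norm}) the mean of $\log|F|$ over the
circle $|z|=r$ is $T(r,f)+\mathrm{const}$, and likewise for $G$. Hence Jensen's
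formula for $\phi$ gives
\[ \int_1^r\#(\Lambda\cap D_t)\,\frac{dt}{t}\leq T(r,f)+T(r,g)+\mathrm{const}. \]
Dividing by $\pi r^2/2$ and letting $r\to\infty$, we get
$1/|\C/\Lambda|\leq e(f)+e(g)$, a contradiction. So $f\mapsto f|_\Lambda$ is a
$\Lambda$-embedding of $\M$ into $(\C P^N)^\Lambda$, and Lemma \ref{lemma: shift}
(ii) gives $\dim(\M:\C)\leq2N/|\C/\Lambda|$. Now let $1/|\C/\Lambda|$ decrease to
$2e(\C P^N)$.
\end{proof}

\begin{remark}
The embedding may become very thin as $n$ grows. This does no harm, because Lemma
\ref{lemma: shift} is applied to each $\Lambda_n$ separately and asks only for
injectivity. No estimate has to be uniform in $n$.
\end{remark}

\section{Deformation by partial fractions}

Here we prove Proposition \ref{main proposition}.

\subsection{The series}
Take a lift $F$ of $f$. After permuting the coordinates we have $F_0\not\equiv0$.
Then
\[ h:=F/F_0=(1,h_1,\dots,h_N) \]
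is $\Lambda$-periodic. Since $F$ never vanishes, the order of $F_0$ at a point is the
largest order of a pole of the $h_i$ there. So the zeros of $F_0$, with their
multiplicities, are $\Lambda$-periodic too.

Let $\Pi$ be a half-open period parallelogram. Put $Q(z):=\prod_p(z-p)$, where $p$
runs over the zeros of $F_0$ in $\Pi$, repeated according to multiplicity. On the
torus $\C/\Lambda$ the distribution
$\frac1{2\pi}\Delta\log|h|=|df|^2-\sum_p\delta_p$ has total mass zero. Therefore
\[ \deg Q=\int_\Pi|df|^2\,dA=e(f)\,|\C/\Lambda|=m. \]

Suppose $m\geq3$. Let $W$ be the space of polynomial maps $\C\to\C^{N+1}$ of degree at
most $m-3$. Let $B\subset W$ consist of those whose coefficients have all real and
imaginary parts in $[0,1]$. It is a cube of dimension $2(N+1)(m-2)$. For a bounded
family $w=(w_\lambda)\in W^\Lambda$ and a number $\delta>0$, set
\begin{equation}\label{eq: series}
 u_w(z):=\sum_{\lambda\in\Lambda}\frac{w_\lambda(z-\lambda)}{Q(z-\lambda)},\qquad
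 F^w:=F+\delta F_0u_w=F_0\,(h+\delta u_w).
\end{equation}
Each term of $F_0u_w$ is entire. On any fixed disc the term with index $\lambda$ is
$O((1+|\lambda|)^{-3})$, uniformly for $w_\lambda$ in a bounded set. Hence $F_0u_w$ is
entire. Moreover, on each disc it is bounded uniformly in $w\in B^\Lambda$ and depends
continuously on $w\in B^\Lambda$. Reindexing the sum gives
\begin{equation}\label{eq: equivariance}
 u_w(z+\mu)=u_{\mu.w}(z)\qquad(\mu\in\Lambda).
\end{equation}
We show that for small $\delta$ the map $B^\Lambda\ni w\mapsto f_w:=[F^w]$ is the
required embedding.

\subsection{The Brody condition}
As $\delta\to0$, the map $F^w$ and its derivative tend to $F$ and $F'$ uniformly on
$\overline\Pi$, and uniformly in $w\in B^\Lambda$. Since $\sup|df|<1$, by
(\ref{eq: norm}) we can fix $\delta>0$ such that
\begin{equation}\label{eq: small}
 |F^w-F|\leq\tfrac12|F|\quad\text{and}\quad|df_w|\leq1
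 \qquad\text{for all }w\in B^\Lambda
\end{equation}
hold on $\overline\Pi$. Away from the zeros of $F_0$ we have
$|F^w-F|/|F|=\delta|u_w|/|h|$ and $f_w=[h+\delta u_w]$. So the periodicity of $h$ and
(\ref{eq: equivariance}) carry (\ref{eq: small}) to every translate of $\Pi$; at the
zeros of $F_0$ it follows by continuity. Thus $F^w$ never vanishes, $f_w\in\M$, and
$w\mapsto f_w$ is continuous and $\Lambda$-equivariant.

\subsection{Injectivity}
The poles of the term with index $\lambda$ in $u_w$ lie in $\Pi+\lambda$, and these
sets are disjoint. A rational function which vanishes at infinity and has no pole is
zero. Hence, for any bounded $w\in W^\Lambda$:
\begin{equation}\label{eq: no pole}
 \text{if a component of $u_w$ has no pole, that component of each $w_\lambda$ is
 zero.}
\end{equation}

Suppose $f_w=f_v$ with $v,w\in B^\Lambda$. Then $F^w=\alpha F^v$ for an entire function
$\alpha$, and $|\alpha|\leq3$ by (\ref{eq: small}). By Liouville's theorem $\alpha$ is
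constant. Dividing by $F_0$, we obtain
\[ \delta\,u_{w-\alpha v}=(\alpha-1)\,h. \]
The $0$-th component of the right side is the constant $\alpha-1$. By
(\ref{eq: no pole}) the $0$-th component of the left side is then zero, so $\alpha=1$.
Now $u_{w-v}=0$, and (\ref{eq: no pole}) gives $w=v$. This proves Proposition
\ref{main proposition}, and with it Theorem \ref{main theorem}. \qed

\section{Remark on the exact formula}

We now prove Theorem \ref{formula}. On $\C P^N$ we use the chordal distance
$\ud([X],[Y]):=|X\wedge Y|/(|X||Y|)$. Directly from the definition,
\begin{equation}\label{eq: chordal}
 \ud([X],[Y])\leq\frac{|X-Y|}{|X|},\qquad\text{and}\qquad
 |X_0||Y|\leq|X\wedge Y|\quad\text{if }Y_0=0.
\end{equation}
On $\M$ we take $d(f,g):=\max_{D_1}\ud(f(z),g(z))$. This is a compatible metric, by the
identity theorem and compactness. Then $d_R$ is the corresponding maximum over
$D_{R+1}$.

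By (\ref{eq: norm}) a Brody curve $f$ is $\sqrt\pi$-Lipschitz for $\ud$. As
$\sqrt\pi/2<1$, it maps each disc $|z-p|\leq1/2$ into a fixed bounded part of the affine
chart centered at $f(p)$. Cauchy's estimate in this chart gives the following fact
(cf.\ \cite[Section 1.1]{Costa}).
\begin{itemize}
\item[$(*)$] For each $c<1$ there is $\kappa>0$ such that, if $|df|\leq c$, every
holomorphic curve $g$ with $\sup_\C\ud(f,g)\leq\kappa$ is a Brody curve.
\end{itemize}

\subsection{The lower bound}
Without periodicity, the poles of a curve may come together. We therefore discard a few
of them. Let $0<\eta<1/4$, let $a\in\C^{N+1}$ be a unit vector, and put
$a\cdot F=\sum a_iF_i$. Call a zero $p$ of $a\cdot F$ \emph{$\eta$-good} if
\[ \left|\frac{a\cdot F(z)}{z-p}\right|>\eta\,|F(z)|\qquad\text{for }|z-p|\leq2\eta, \]
where the quotient is extended holomorphically to $z=p$. This does not depend on the
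lift. Means over $a$ refer to the uniform measure on the unit sphere.

\begin{lemma}\label{lemma: good}
For each $L\geq1$ there is $\eta$ with the following property. For every $f\in\M$ and
every translate $\Omega$ of the square $(0,L)^2$, the mean number of $\eta$-good zeros
of $a\cdot F$ in $\Omega$ is at least $\int_\Omega|df|^2dA-1$.
\end{lemma}

\begin{proof}
By translation we may fix $\Omega$. Denote the mean number by $\nu_\eta(f)$. The mean of
$\log|a\cdot F|$ is $\log|F|+\mathrm{const}$. Taking Laplacians, we see that the mean
number of all zeros in $\Omega$ is $\int_\Omega|df|^2dA$ (Crofton's formula). For almost
every $a$ all zeros are simple, by Sard's theorem for the projection
$\{(z,a)\,|\,a\cdot F(z)=0\}\ni(z,a)\mapsto a$. A simple zero is $\eta$-good for all
small $\eta$. So $\nu_\eta(f)$ increases to $\int_\Omega|df|^2dA$ as $\eta\downarrow0$.

An $\eta$-good zero $p$ persists under small changes of $(f,a)$, by Hurwitz's theorem in
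the chart centered at $f(p)$. So $\nu_\eta$ is lower semicontinuous by Fatou's lemma. The
open sets $\{f\,|\,\nu_\eta(f)>\int_\Omega|df|^2dA-1\}$ increase as $\eta\downarrow0$ and
cover the compact space $\M$. Hence one of them equals $\M$.
\end{proof}

Fix $f$ with $|df|\leq c<1$, a number $L\geq1$, and $\eta$ as in the lemma. Below, $C$
denotes constants depending only on $N,L,\eta$. Let $K$ be the union of the open squares
of a fixed grid of mesh $L$ which lie in $D_R$. There are at most $\pi R^2/L^2$ of them.
For some $a$, the set $S$ of $\eta$-good zeros in $K$ has at least
$\int_K|df|^2dA-\pi R^2/L^2$ points. After a unitary change of coordinates,
$a\cdot F=F_0$. In each square set aside two points of $S$, or all of them if there are
fewer. The remaining points form a set $P$ with
\begin{equation}\label{eq: count}
 \#P\geq\int_K|df|^2\,dA-3\pi R^2/L^2.
\end{equation}
For $p\in P$ let $p',p''$ be the points set aside in its square. For
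$w\in(\C^{N+1})^P$ define an entire map $U^w$ by
\[ r_p(z):=\frac{(p-p')(p-p'')}{(z-p)(z-p')(z-p'')},\qquad
   U^w:=F_0\sum_{p\in P}w_p\,r_p. \]
Let $\|w\|_\infty$ be the sup-norm of the real coordinates of $w$. We claim that
\begin{equation}\label{eq: two estimates}
 \sum_{p\in P}|F_0\,r_p|\leq C|F|\ \text{ on }\C,\qquad
 \|w\|_\infty\leq C\max_{D_{R+1}}\frac{|F\wedge U^w|}{|F|^2}.
\end{equation}

For the first estimate, take $z\notin S$ and put $s=\min(1,\mathrm{dist}(z,S))$. Distinct
points of $S$ are more than $2\eta$ apart. If $|z-p|\geq3L$, then
$|r_p(z)|\leq8L^2|z-p|^{-3}$, so these terms have sum at most $C$. There are at most $C$
other terms. Each is at most $C/s$, because at most one of $p,p',p''$ lies within $\eta$
of $z$. Finally, $|F_0(z)|\leq\sqrt\pi\,s\,|F(z)|$ by (\ref{eq: chordal}) and the
Lipschitz bound.

For the second estimate, write $U=U^w$ and denote the maximum by $E$. At $p\in P$ we have
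$F_0(p)=0$ and $U(p)=F_0'(p)w_p$. So goodness and (\ref{eq: chordal}) give
$\eta|w_{p,0}|\leq|U_0(p)|/|F(p)|\leq E$. The first estimate now yields
$|U_0|\leq CE|F|$ everywhere. On the circle $|z-p|=\eta$ we have $|F_0|\geq\eta^2|F|$, and
hence for every $i$
\[ \left|\frac{U_i}{F_0}\right|
   \leq\frac{|F_0U_i-F_iU_0|+|F_i||U_0|}{|F_0|^2}\leq CE. \]
Inside this circle $U_i/F_0$ is holomorphic except at $p$, where its residue is $w_{p,i}$.
So $|w_{p,i}|\leq CE$, and (\ref{eq: two estimates}) is proved.

For $w$ in the cube $[0,1]^{2(N+1)\#P}$ put $f_w:=[F+\delta U^w]$. If $\delta$ is small,
independently of $R$, then $\delta|U^w|\leq|F|/2$, and $f_w\in\M$ by (\ref{eq: chordal})
and $(*)$. The map $w\mapsto f_w$ is continuous. From
\[ (F+\delta U^v)\wedge(F+\delta U^w)=\delta\,F\wedge U^{w-v}+\delta^2\,U^v\wedge U^w \]
and (\ref{eq: two estimates}) we get
$\|w-v\|_\infty\leq C(\delta^{-1}d_R(f_v,f_w)+\delta)$. Require also $4C\delta\leq1$. Then
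$d_R(f_v,f_w)\leq\delta^2$ implies $\|w-v\|_\infty\leq1/2$, and (\ref{eq: Lebesgue}) gives
\[ \Widim_{\delta^2}(\M,d_R)\geq2(N+1)\,\#P. \]
The area of $D_R\setminus K$ is $O(R)$, and
$\limsup_{R\to\infty}(\pi R^2)^{-1}\int_{D_R}|df|^2dA\geq e(f)$. So (\ref{eq: count}) gives
$\dim(\M:\C)\geq2(N+1)(e(f)-3/L^2)$. Let $L\to\infty$, and remove the condition $c<1$ by
rescaling as in Section 3. We obtain $\dim(\M:\C)\geq2(N+1)\,e(\C P^N)$.

\subsection{The upper bound}
We sample a normalized lift instead of the curve. Each sample then has $N+1$ complex
coordinates instead of $N$, but half as many samples suffice. We first need a uniform bound
on averages of the energy. It is a variant of results in \cite{T-density,T-random}.

\begin{lemma}\label{lemma: energy}
Let $\psi\geq0$ be integrable on $\C$, let $f_n\in\M$, and let $R_n\to\infty$. Then
\[ \limsup_{n\to\infty}\int\psi(\xi)\,|df_n|^2(R_n\xi)\,dA(\xi)
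   \leq e(\C P^N)\int\psi\,dA. \]
\end{lemma}

\begin{proof}
We may assume that $\int\psi\,dA=1$ and that the integrals on the left converge to a number
$\beta$. Let $\mu_n$ be the image of $\psi\,dA$ under $\xi\mapsto f_n(\cdot+R_n\xi)\in\M$.
Translation by $b\in\C$ changes $\mu_n$ in total variation by at most
$\|\psi(\cdot-b/R_n)-\psi\|_{L^1}$, which tends to $0$. So a weak limit $\mu$ of a
subsequence is an invariant probability measure, and $\int|df|^2(0)\,d\mu(f)=\beta$. By
invariance, $\int T(r,f)\,d\mu(f)=\beta\pi(r^2-1)/2$. Since $0\leq2T(r,f)/\pi r^2\leq1$,
Fatou's lemma gives $\beta\leq\int e(f)\,d\mu(f)\leq e(\C P^N)$.
\end{proof}

Let $\Lambda$ be a lattice with $\sigma:=1/|\C/\Lambda|>e(\C P^N)$, and put
$\Lambda_R:=\Lambda\cap\{|z|<R\}$. For $|\zeta|<1$ let
\[ \gamma_\zeta(\xi):=\log\left|\frac{1-\bar\xi\zeta}{\zeta-\xi}\right|\qquad(|\xi|<1) \]
be the Green function of the unit disc, extended by $0$ outside.

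Given $f\in\M$ and a lift $\tilde F$, take $H$ holomorphic on $|z|<R$ whose real part has
boundary values $\log|\tilde F|$. Then $F:=\exp(-H)\tilde F$ is a lift of $f$ on this disc,
and $|F|$ has boundary values $1$. Green's formula and (\ref{eq: norm}) give
\begin{equation}\label{eq: Green}
 \log|F(R\zeta)|=-R^2\int\gamma_\zeta(\xi)\,|df|^2(R\xi)\,dA(\xi)\leq0.
\end{equation}
A lift with this norm is unique up to a constant factor of modulus one. So we have a
well-defined map
\[ \Phi_R:\M\to\C P^{(N+1)\#\Lambda_R-1}\times[0,1],\qquad
   f\mapsto\bigl([F|_{\Lambda_R}],\,|F(0)|\bigr). \]
It is continuous. Indeed, if $f_n\to f$, the normalized lifts of the $f_n$ are bounded by
$1$, and by (\ref{eq: Green}) each of their subsequential limits is a normalized lift of $f$.

Suppose $\Phi_R(f)=\Phi_R(g)$. Since $0\in\Lambda_R$, the normalized lifts can be chosen so
that $F=G$ on $\Lambda_R$. Divide $F-G$ by the Blaschke product with zero set $\Lambda_R$. By
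the maximum principle the quotient has norm at most $2$. With (\ref{eq: chordal}) and
(\ref{eq: Green}), this gives
\begin{equation}\label{eq: sampling}
\begin{gathered}
 \ud(f(R\zeta),g(R\zeta))\leq2\exp\bigl(-R^2J(R,f,\zeta)\bigr),\\
 J(R,f,\zeta):=\frac1{R^2}\sum_{\lambda\in\Lambda}\gamma_\zeta(\lambda/R)
   -\int\gamma_\zeta(\xi)\,|df|^2(R\xi)\,dA(\xi).
\end{gathered}
\end{equation}

Fix $0<t<1$. Consider any sequences $R_n\to\infty$, $f_n\in\M$, and $\zeta_n\to\zeta$ in
$D_t$. For each $k>0$ the continuous functions $\min(\gamma_{\zeta_n},k)$ converge uniformly
to $\min(\gamma_\zeta,k)$. So the Riemann sums in $J$ have lower limit at least
$\sigma\int\gamma_\zeta\,dA$. Also $\gamma_{\zeta_n}\to\gamma_\zeta$ in $L^1$ and
$|df_n|\leq1$, so Lemma \ref{lemma: energy} controls the second term. Thus
\[ \liminf_{n\to\infty}J(R_n,f_n,\zeta_n)
   \geq\bigl(\sigma-e(\C P^N)\bigr)\int\gamma_\zeta\,dA>0. \]
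As $D_t$ is compact, $J$ has a positive lower bound for $f\in\M$, $\zeta\in D_t$ and all large
$R$. Given $\varepsilon>0$, it follows from (\ref{eq: sampling}) that $\Phi_R$ is an
$\varepsilon$-embedding of $(\M,d_{tR-1})$ when $R$ is large. Its target is a polyhedron of
dimension less than $2(N+1)\#\Lambda_R$. Hence $\dim(\M:\C)\leq2(N+1)\sigma/t^2$. Letting
$t\to1$ and $\sigma\to e(\C P^N)$ completes the proof of Theorem \ref{formula}. \qed

\end{document}
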